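\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\claim}[1]{\medskip\noindent\underline{\bf Claim #1:}}
\numberwithin{equation}{section}

\begin{document}

\title[Well--Posedness in Critical Spaces]
{A Short Proof of Well--Posedness for Quasilinear Parabolic Equations
in Critical Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 35K90, 35K59, 35B30}
\keywords{quasilinear parabolic equations, continuous maximal regularity,
critical spaces, well--posedness, global existence}

\begin{abstract}
We give a short proof of the theorem of LeCrone and Simonett on local
well--posedness, maximal solutions and global existence for quasilinear
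parabolic equations with singular lower--order terms.
Their criticality condition implies that the singular term obeys the same
pointwise inequality as the quasilinear term.
This inequality is free of exponents, and the theorem follows from one
contraction estimate on a ball centered at a constant function.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the abstract quasilinear Cauchy problem
\begin{equation}\label{QP}
  \begin{cases}
    \dot u + A(u)u = F_1(u)+F_2(u), & t>0,\\
    u(0)=x,
  \end{cases}
\end{equation}
in the framework of LeCrone and Simonett \cite{LS20}. Our purpose is to give a
simpler proof of their main result, \cite[Theorem 2.2]{LS20}, at full strength.

To fix the setting, let $E_1\hookrightarrow E_0$ be a dense embedding of Banach
spaces, and let $E_\theta:=(E_0,E_1)^0_{\theta,\infty}$, $0<\theta<1$, be the
continuous interpolation spaces. We write $|\cdot|_\theta$ for the norm of
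$E_\theta$, $0\le\theta\le1$. Fix $\mu\in(0,1)$ and an open set
$V_\mu\subset E_\mu$. With the time--weighted spaces $\E_{0,\mu}$ and
$\E_{1,\mu}$ of Section~\ref{sec:WP}, the hypotheses read as follows.

\begin{itemize}
\item[{\bf (H1)}] The map $(A,F_1):V_\mu\to\mathcal L(E_1,E_0)\times E_0$ is
  locally Lipschitz continuous, and each $B\in A(V_\mu)$ has continuous maximal
  regularity. That is, for all $T>0$, $f\in\E_{0,\mu}([0,T])$ and $x\in E_\mu$,
  exactly one $u\in\E_{1,\mu}([0,T])$ satisfies
  \begin{equation}\label{LP}
    \dot u+Bu=f\quad\text{on }(0,T],\qquad u(0)=x.
  \end{equation}

\item[{\bf (H2)}] $F_2$ maps $V_\mu\cap E_\beta$ into $E_0$ for some
  $\beta\in(\mu,1)$. There are $\rho_j\ge0$ and $\beta_j\in[\mu,\beta]$,
  $1\le j\le m$, with
  \begin{equation}\label{Crit}
    \rho_j(\beta-\mu)+(\beta_j-\mu)\le 1-\mu,
  \end{equation}
  such that, given $x_0\in V_\mu$ and $R>0$, one has
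  \begin{equation}\label{Struct}
    |F_2(x)-F_2(z)|_0\le C_R\sum_{j=1}^m
      \big(1+|x|_\beta^{\rho_j}+|z|_\beta^{\rho_j}\big)|x-z|_{\beta_j}
  \end{equation}
  for some $C_R=C_R(x_0)$ and all
  $x,z\in\bar B_{E_\mu}(x_0,R)\cap V_\mu\cap E_\beta$.
\end{itemize}
An index $j$ is called \emph{critical} if \eqref{Crit} is an equality, and
\emph{subcritical} otherwise.

The proof in \cite{LS20} is a fixed point argument near the orbit
$e^{-tA(x_0)}x_0$. It requires a generation theorem for $-A(x_0)$ and strong
continuity of the semigroup in $E_\mu$. The term $F_2$ is estimated three times,
to show that the fixed point map is well--defined, leaves a ball invariant, and
is a contraction. The exponents $\rho_j,\beta_j$ are carried through all three
estimates, and smallness comes from the length of the time interval for
subcritical indices and from the radius of the ball for critical ones. For
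global existence, \cite{LS20} refers to the proof in \cite{CS01}.

Two observations make most of this work unnecessary. The first is that, near
$x_0$, the singular term is no worse than the quasilinear one. For any
$\kappa>0$, the map $G(x)=(A(x_0)-A(x))x$ plainly satisfies
\begin{equation}\label{Key}
  |G(x)-G(z)|_0\le \kappa\,|x-z|_1+C\big(1+|x|_1+|z|_1\big)|x-z|_\mu
\end{equation}
for $x,z\in E_1$ in a small $E_\mu$--neighborhood of $x_0$. Condition
\eqref{Crit} ensures that $F_2$ satisfies \eqref{Key} too. The exponents, and
the distinction between critical and subcritical indices, thus disappear before
the time variable enters. As each product in \eqref{Key} contains at most one
$E_1$--norm, the weighted estimate follows on multiplying by $t^{1-\mu}$.

The second observation is that the center of the ball need not take the
initial value $x_0$. A constant function $y\in E_1$ close to $x_0$ will do. No
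semigroup is then needed, and invariance of the ball follows from the
contraction estimate. The same estimate gives Lipschitz dependence, as well as
uniqueness in all of $\E_{1,\mu}$.

The underlying scheme, freezing $A$ and combining continuous maximal regularity
with Banach's fixed point theorem, is classical; see Da Prato and Grisvard
\cite{DG79}, Angenent \cite{An90}, Lunardi \cite{Lun95}, Cl\'ement and Simonett
\cite{CS01}, and Asai \cite{Asai12}. So are the continuation argument in part
(c) below and the device of splitting off a small top--order term by Young's
inequality. We take the interpolation between $E_\mu$ and $E_1$ from
\cite[Remark 2.1]{LS20}. Balls around a constant function are customary for
initial values in $E_1$, see \cite[Section 8.1]{Lun95}, and smoother points
near $x_0$ occur in auxiliary estimates in \cite{LS20,MRW24}. What we add is the
reduction of the whole nonlinearity to \eqref{Key}, combined with the use of
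such a point as the center of the ball.

The parallel theory based on maximal $L_p$--regularity was developed in
\cite{LPW14,PW17,PSW18}; see \cite[Section 18.2]{HNVW23} and \cite{TV26} for
later treatments. Matioc and Walker \cite{MW23} and Matioc, Roberti and Walker
\cite{MRW24} work without maximal regularity. The critical quasilinear result
of \cite{MRW24} requires the right--hand side to take values in some
$E_\gamma$ with $\gamma>0$, and therefore does not contain the theorem
considered here.

In Section~\ref{sec:WP} we recall three standard facts on the function spaces,
state and prove the theorem, and note that the proof also covers $\beta=1$.

\section{Well--Posedness of \eqref{QP}}\label{sec:WP}

We begin with the function spaces. Set
$K(\lambda,x):=\inf_{z\in E_1}\big(|x-z|_0+\lambda|z|_1\big)$. For $0<\theta<1$,
the space $E_\theta$ is the closure of $E_1$ in the Banach space of all
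$x\in E_0$ with
\[
  |x|_\theta:=\sup_{\lambda>0}\lambda^{-\theta}K(\lambda,x)<\infty .
\]
One has $E_\delta\hookrightarrow E_\theta$ for $0\le\theta\le\delta\le1$.

Let $J_T:=[0,T]$. The space $\E_{0,\mu}(J_T)$ consists of all
$f\in C((0,T],E_0)$ with $t^{1-\mu}|f(t)|_0\to0$ as $t\to0$. The space
$\E_{1,\mu}(J_T)$ consists of all $u\in C^1((0,T],E_0)\cap C((0,T],E_1)$ with
$t^{1-\mu}(|\dot u(t)|_0+|u(t)|_1)\to0$ as $t\to0$. They are Banach spaces under
the norms
\[
  \|f\|_{0,T}:=\sup_{0<t\le T}t^{1-\mu}|f(t)|_0,\qquad
  \|u\|_{1,T}:=\sup_{0<t\le T}t^{1-\mu}\big(|\dot u(t)|_0+|u(t)|_1\big).
\]
By definition, $\|u\|_{1,t}\to0$ as $t\to0$ for each $u\in\E_{1,\mu}(J_T)$.

\begin{remark}\label{rem:Facts}
The following facts are well known, see \cite[Section I.2]{Am95} and
\cite[Section 2]{CS01}. We include their short proofs for completeness.

\smallskip
{\bf (a)} If $0\le\nu<\delta\le1$ and $0\le a\le1$, then
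\begin{equation}\label{Interp}
  |x|_{(1-a)\nu+a\delta}\le|x|_\nu^{1-a}\,|x|_\delta^{a},\qquad x\in E_\delta .
\end{equation}
Indeed, $K(\lambda,x)$ is bounded by $\lambda^\nu|x|_\nu$ and by
$\lambda^\delta|x|_\delta$, and hence by any weighted geometric mean of the two.

\smallskip
{\bf (b)} If $E_1\hookrightarrow E_0$ is compact, then so is
$E_\delta\hookrightarrow E_\mu$ for $\mu<\delta\le1$. For every $\lambda>0$, a
bounded subset of $E_\delta$ lies within $E_0$--distance $O(\lambda^\delta)$ of
a bounded subset of $E_1$, so it is totally bounded in $E_0$. By \eqref{Interp}
with $\nu=0$ and $a=\mu/\delta$, it is totally bounded in $E_\mu$.

\smallskip
{\bf (c)} $\E_{1,\mu}(J_T)\hookrightarrow C(J_T,E_\mu)$. To see this, let
$0<s<t\le T$ and $\lambda>0$, and let $p$ be the point of $[s,t]$ nearest to
$\lambda$. Then
\[
  K(\lambda,u(t)-u(s))\le|u(p)-u(s)|_0+\lambda|u(t)-u(p)|_1
  \le(\mu^{-1}+2)\,\lambda^\mu\|u\|_{1,t},
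\]
because the first summand vanishes unless $p\le\lambda$, and the second vanishes
unless $p\ge\lambda$. Hence $|u(t)-u(s)|_\mu\le(\mu^{-1}+2)\|u\|_{1,t}$. This
shows that $u$ has a limit in $E_\mu$ at $0$, and the choice $t=T$ shows that
the embedding is bounded.
\end{remark}

A \emph{solution of \eqref{QP} on $J_T$} is a function $u\in\E_{1,\mu}(J_T)$
with values in $V_\mu$ which satisfies the equation on $(0,T]$ and has $u(0)=x$.

\begin{thm}[LeCrone--Simonett]\label{thm:Main}
Assume {\bf (H1)} and {\bf (H2)}, and let $x_0\in V_\mu$.
\begin{itemize}
\item[{\bf (a)}] {\bf (Local Solutions)}
  There are $\tau,\varepsilon,\sigma>0$, depending on $x_0$, such that for every
  $x\in\bar B_{E_\mu}(x_0,\varepsilon)$ problem \eqref{QP} has exactly one
  solution $u(\cdot,x)\in\E_{1,\mu}(J_\tau)$, and
  \[
    \|u(\cdot,x_1)-u(\cdot,x_2)\|_{1,\tau}\le\sigma|x_1-x_2|_\mu,
    \qquad x_1,x_2\in\bar B_{E_\mu}(x_0,\varepsilon).
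  \]
\item[{\bf (b)}] {\bf (Maximal Solutions)}
  The solution $u=u(\cdot,x_0)$ extends to a maximal interval of existence
  $[0,t^+)$, and
  \[
    u\in C([0,t^+),E_\mu)\cap C((0,t^+),E_1).
  \]
\item[{\bf (c)}] {\bf (Global Solutions)}
  One has $t^+=\infty$ provided that
  \begin{itemize}
  \item[(i)] $u:[0,t^+)\to E_\mu$ is uniformly continuous, and
  \item[(ii)] ${\rm dist}_{E_\mu}(u(t),\partial V_\mu)>\eta$ for some $\eta>0$
    and all $t\in[0,t^+)$.
  \end{itemize}
  If $E_1\hookrightarrow E_0$ is compact, then in place of {\rm (i)} it suffices
  that
  \begin{itemize}
  \item[(i.a)] $u([t_0,t^+))$ is bounded in $E_\delta$ for some
    $\delta\in(\mu,1]$ and $t_0\in(0,t^+)$.
  \end{itemize}
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
(a) By Remark~\ref{rem:Facts}(c), $\E_{1,\mu}(J_T)$ is also complete under the
norm
\[
  \tn{u}_T:=\|u\|_{1,T}+\max_{t\in J_T}|u(t)|_\mu .
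\]
We write the equation in \eqref{QP} as $\dot u+Bu=G(u)$, where $B:=A(x_0)$ and
\[
  G(x):=(B-A(x))x+F_1(x)+F_2(x),\qquad x\in V_\mu\cap E_1 .
\]

\claim{1} For every $\kappa>0$ there are $R,C>0$ such that
$U:=\bar B_{E_\mu}(x_0,R)$ lies in $V_\mu$ and \eqref{Key} holds for all
$x,z\in U\cap E_1$.

\begin{proof}[Proof of Claim 1]
Choose $R$ and $L$ such that $U\subset V_\mu$, the maps $A$ and $F_1$ are
$L$--Lipschitz on $U$, and $LR\le\kappa/2$. Put $w:=x-z$ and
$N:=1+|x|_1+|z|_1$. The first two terms of $G$ contribute
\[
  \big|(B-A(x))w+(A(z)-A(x))z+F_1(x)-F_1(z)\big|_0
  \le\frac\kappa2|w|_1+LN|w|_\mu .
\]
For $F_2$, set $\alpha:=\frac{\beta-\mu}{1-\mu}$ and
$\alpha_j:=\frac{\beta_j-\mu}{1-\mu}$, so that \eqref{Crit} reads
$\rho_j\alpha\le1-\alpha_j$. Since $U$ is bounded in $E_\mu$, \eqref{Interp}
bounds $|x|_\beta$ and $|z|_\beta$ by a constant times $N^\alpha$. Using
\eqref{Interp} for $w$, and then $N\ge1$, we see that the $j$--th term on the
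right of \eqref{Struct} is at most
\[
  c\,N^{\rho_j\alpha}\,|w|_\mu^{1-\alpha_j}|w|_1^{\alpha_j}
  \le c\,\big(N|w|_\mu\big)^{1-\alpha_j}|w|_1^{\alpha_j}
  \le\frac{\kappa}{2m}|w|_1+c'N|w|_\mu ,
\]
with $c,c'$ independent of $x,z$. The last step is Young's inequality, which
applies because $\alpha_j<1$. Adding these bounds gives \eqref{Key}.
\end{proof}

Let $S_T(f,x)$ denote the solution of the linear problem \eqref{LP}. There is a
constant $M\ge1$ such that
\begin{equation}\label{MR}
  \tn{S_T(f,x)}_T\le M\big(\|f\|_{0,T}+|x|_\mu\big)
  \qquad\text{for all }T\in(0,1].
\end{equation}
For $T=1$ this is the bounded inverse theorem, applied to the bijection
$u\mapsto(\dot u+Bu,u(0))$. For $T<1$, extend $f$ to $(0,1]$ by keeping
$t^{1-\mu}f(t)$ constant for $t\ge T$, which preserves its norm. Then solve on
$J_1$ and restrict to $J_T$.

Now take $R$ and $C$ from Claim 1 with $\kappa:=1/(2M)$, and set
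$r:=\min\{\frac12,\frac R2,\frac{\kappa}{4C}\}$. We call
$u\in\E_{1,\mu}(J_T)$ \emph{admissible on $J_T$} if
\[
  T^{1-\mu}+\|u\|_{1,T}\le2r\qquad\text{and}\qquad
  \max_{t\in J_T}|u(t)-x_0|_\mu\le2r .
\]
In this case $T\le1$ and $u(J_T)\subset U$.

\claim{2} If $u$ is admissible on $J_T$, then $G(u)\in\E_{0,\mu}(J_T)$, so that
$\T_x(u):=S_T(G(u),x)$ is defined for $x\in E_\mu$. If $v$ is admissible on
$J_T$ as well, then
\begin{equation}\label{Contr}
  \tn{\T_{x_1}(u)-\T_{x_2}(v)}_T\le\tfrac12\tn{u-v}_T+M|x_1-x_2|_\mu,
  \qquad x_1,x_2\in E_\mu .
\end{equation}

\begin{proof}[Proof of Claim 2]
By \eqref{Key}, $G:U\cap E_1\to E_0$ is continuous for the norm of $E_1$. Fixing
$z$ in \eqref{Key} and using $|x-z|_\mu\le2R$, we also get
$|G(x)|_0\le c(1+|x|_1)$ on $U\cap E_1$. Hence $G(u)\in\E_{0,\mu}(J_T)$.
Next, insert $u(t)$ and $v(t)$ in \eqref{Key} and multiply by $t^{1-\mu}$. Since
$t^{1-\mu}(1+|u(t)|_1+|v(t)|_1)\le4r$, this yields
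\[
  \|G(u)-G(v)\|_{0,T}
  \le\kappa\|u-v\|_{1,T}+4Cr\max_{t\in J_T}|u(t)-v(t)|_\mu
  \le\kappa\,\tn{u-v}_T .
\]
Now \eqref{Contr} follows from \eqref{MR} and the linearity of $S_T$.
\end{proof}

\emph{Existence and Lipschitz dependence.}
Let $\varepsilon:=r/(6M)$. By density we can choose $y\in E_1$ with
$|y-x_0|_\mu\le\varepsilon$. Then we choose $\tau>0$ with
\[
  \tau^{1-\mu}\big(1+|y|_1+|G(y)-By|_0\big)\le\varepsilon .
\]
Regard $y$ as a constant function, so that $\|y\|_{1,\tau}=\tau^{1-\mu}|y|_1$
and $y=S_\tau(By,y)$. As $\varepsilon\le r$, every element of the closed ball
\[
  W:=\{u\in\E_{1,\mu}(J_\tau):\tn{u-y}_\tau\le r\}
\]
is admissible on $J_\tau$. For $x\in\bar B_{E_\mu}(x_0,\varepsilon)$, estimate
\eqref{MR} gives
\[
  \tn{\T_x(y)-y}_\tau\le M\big(\tau^{1-\mu}|G(y)-By|_0+|x-y|_\mu\big)
  \le3M\varepsilon=r/2 .
\]
Thus $\T_x$ moves the center of $W$ by at most $r/2$, and it is
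$\frac12$--Lipschitz on $W$ by \eqref{Contr}. So it maps $W$ into itself and has
a fixed point $u(\cdot,x)\in W$, which solves \eqref{QP} on $J_\tau$. Applying
\eqref{Contr} to two such fixed points, we obtain
\[
  \tn{u(\cdot,x_1)-u(\cdot,x_2)}_\tau\le2M|x_1-x_2|_\mu ,
\]
which contains the asserted estimate with $\sigma=2M$.

\smallskip
\emph{Uniqueness.}
We show that any two solutions $u,v$ on any interval $J_T$ coincide if
$u(0)=v(0)$. If not, let $s<T$ be the largest time such that $u=v$ on $[0,s]$.
The translates $u(s+\cdot)$ and $v(s+\cdot)$ are solutions on $J_{T-s}$, so we
may assume that $s=0$. We use Claim 2 with $u(0)$ in the role of $x_0$. Both
functions are continuous in $E_\mu$, and $\|u\|_{1,t}+\|v\|_{1,t}\to0$ as
$t\to0$. For small $t>0$ they are therefore admissible on $J_t$, and they are
fixed points of $\T_{u(0)}$ by the uniqueness in {\bf (H1)}. Then \eqref{Contr}
gives $u=v$ on $J_t$, contradicting the choice of $s$.

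\medskip
(b) Let $t^+$ be the supremum of all $T$ for which there is a solution on $J_T$
with initial value $x_0$. By (a) we have $t^+>0$. By uniqueness, these solutions
fit together to a function $u$ on $[0,t^+)$. It lies in $\E_{1,\mu}(J_T)$ for
every $T<t^+$, and so has the stated regularity by Remark~\ref{rem:Facts}(c).
The next claim shows in particular that the supremum is not attained.

\claim{3} If $t^+<\infty$, there is no sequence $t_n\uparrow t^+$ such that
$u(t_n)$ converges in $E_\mu$ to a point $x_*\in V_\mu$.

\begin{proof}[Proof of Claim 3]
Suppose there is, and let $\tau,\varepsilon$ be the constants of part (a) for
$x_*$. Choose $s=t_n$ with $|u(s)-x_*|_\mu\le\varepsilon$ and $s+\tau>t^+$, and
let $v$ be the solution on $J_\tau$ with $v(0)=u(s)$. By uniqueness, the
functions $u$ on $[0,t^+)$ and $v(\cdot-s)$ on $(s,s+\tau]$ agree on the open
interval $(s,t^+)$. Together they form a solution on $J_{s+\tau}$, contrary to
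the definition of $t^+$.
\end{proof}

(c) Suppose that $t^+<\infty$, and let $t_n\uparrow t^+$. Under (i), the
sequence $u(t_n)$ is Cauchy in $E_\mu$. Under (i.a) and the compactness
assumption, it has a subsequence converging in $E_\mu$, by
Remark~\ref{rem:Facts}(b). In either case the limit lies in the closure of
$V_\mu$, and by (ii) it does not lie on $\partial V_\mu$. Hence it belongs to
$V_\mu$, which contradicts Claim 3.
\end{proof}

We close with an extension that requires no further work. The structural
condition of Asai \cite{Asai12} corresponds to {\bf (H2)} with $\beta=1$, $m=1$
and strict inequality in \eqref{Crit}; see \cite[Remark 2.4(b)]{LS20}. The proof
above covers this case together with its critical endpoint.

\begin{prop}
Theorem~\ref{thm:Main} remains true if $\beta=1$ in {\bf (H2)}, provided that
$\beta_j<1$ for all $j$.
\end{prop}

\begin{proof}
Hypothesis {\bf (H2)} was used only to define $G$ on $V_\mu\cap E_1$ and to
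prove Claim 1. That proof is valid whenever $\alpha\le1$ and $\alpha_j<1$ for
all $j$.
\end{proof}

\end{document}
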